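\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\at}[1]{\mathsf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Universality and undecidability of bistable front propagation in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask to what extent the fate of a bistable reaction-diffusion front can be read from the geometry of the domain. For every bistable reaction with positive mass and every dimension $N\ge3$, we prove that no algorithm can decide between blocking and complete propagation. More precisely, for a periodic wall with two entrances, the set of distances between the entrances for which a planar front gets through can be any recursively enumerable set. We also determine all the laws by which a junction of cylinders can transmit fronts: they are exactly the closure operators that fix the empty set. Lastly, we show that in any uniformly smooth domain, apart from one value of the reaction parameter, a solution with compactly supported initial datum is either confined or spreads at least like $t^{1/N}$. This bound is optimal even in periodic domains, where every rational exponent in $[1/N,1]$ occurs and where a spreading speed need not exist.
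\end{abstract}

\section{Introduction and main results}

This paper deals with the influence of the shape of an unbounded domain $\Omega\subset\R^N$ on the solutions $0\le u\le1$ of
\begin{equation}\label{eq}
\begin{cases}
u_t=\Delta u+f(u), & x\in\Omega,\\
\nu\cdot\nabla u=0, & x\in\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outward unit normal. Such equations describe the invasion of a population subject to an Allee effect, or a depolarization wave in nervous or cardiac tissue. The function $f\in C^{1,1}([0,1])$ is bistable with positive mass: for some $\theta\in(0,1)$,
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
f(0)=f(\theta)=f(1)=0,\quad f<0\text{ in }(0,\theta),\quad f>0\text{ in }(\theta,1),\\[3pt]
f'(0)<0,\quad f'(\theta)>0,\quad f'(1)<0,\quad F(1)>0,
\end{array}\right.
\end{equation}
with $F(s)=\int_0^sf$. On the line, there is then a traveling front $\phi(x-ct)$, unique up to shifts, with $c>0$, $\phi(-\infty)=1$ and $\phi(+\infty)=0$, see \cite{FM}.

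We also use the perturbations
$$f_\eta(s)=f(s)+\eta\,s(1-s),\qquad|\eta|\le\eta_0 .$$
For the cubic $f(s)=s(1-s)(s-\theta)$ with $\theta<1/2$, they amount to shifting $\theta$. We fix $\eta_0>0$ so small that each $f_\eta$ satisfies \eqref{hyp}, with its own middle zero, and that its primitive $F_\eta$ is nonpositive in $[0,\theta]$. \emph{In the whole paper, $f$ is an arbitrary function satisfying \eqref{hyp}. The equation is always homogeneous, and only the domain is at our disposal.}

\subsection{Notations}

A \emph{domain} is a connected open set which is uniformly of class $C^{2,\alpha}$. It is \emph{periodic} if it is invariant under $\lambda\Z^N$ for some $\lambda>0$. Sub- and supersolutions are bounded and continuous, and are understood in the weak sense, boundary condition included. We write $a\asymp b$ if $a/b$ stays between two positive constants.

A \emph{wall} is a closed set $K\subset\{|x_1|\le M\}$ such that $\Omega=\R^N\setminus K$ is a domain. A planar front arriving from the left is an entire solution of \eqref{eq} such that
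\begin{equation}\label{past}
u(t,x)-\phi(x_1-ct)\to0\ \text{ as }t\to-\infty,\text{ uniformly in }\overline\Omega .
\end{equation}
Such a solution is constructed in \cite{BHM24}. We say that it \emph{propagates completely} if
\begin{equation}\label{complete}
u(t,x)\to1\ \text{ as }t\to+\infty,\text{ locally uniformly in }\overline\Omega,
\end{equation}
and that it is \emph{blocked} if
\begin{equation}\label{blocked}
\sup_{t\in\R}u(t,x)\to0\ \text{ as }x_1\to+\infty .
\end{equation}

A set $E$ of positive integers is \emph{recursively enumerable} if some Turing machine halts on the input $n$ exactly when $n\in E$. There are such sets for which no algorithm decides whether a given integer belongs to $E$ \cite{Tu}.

\subsection{Background}

It has been known since the work of Matano \cite{Ma} that narrow passages can sustain nonconstant stable states of \eqref{eq}. Chapuisat and Grenier \cite{CG} proved that a front can be stopped by the sudden widening of a cylinder. Many works have since tried to tell which geometries block fronts and which do not. Sufficient conditions were obtained for compact obstacles in \cite{BHM09}, for cylinders with varying cross section in \cite{BBC}, and for domains with several cylindrical branches in \cite{GHS}.

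For funnels made of a cylinder and a cone, Hamel and Zhang \cite{HZ} obtained a precise picture. The front is either blocked or propagates completely, and in the second case it moves with mean speed $c$. They gave conditions on the radius and the opening angle leading to each outcome. Berestycki, Hamel and Matano \cite{BHM24} then proved a dichotomy between blocking and passage for general walls, again with sufficient conditions on both sides. In periodic domains, Ducasse and Rossi \cite{DR} exhibited blocking, invasion, and invasion in some directions only. Under suitable invasion hypotheses, spreading in periodic media is linear in time and obeys the Freidlin--G\"artner formula, see \cite{Ro,GHR}.

Three general questions are left open by these results. Is there a necessary and sufficient geometric criterion for blocking? Which laws of propagation hold in all geometries? Must a front which is not blocked move at a positive speed, at least in a periodic domain? We answer them in dimensions $N\ge3$.

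Several ingredients of our constructions have earlier sources. The threshold for the passage of a bistable front through a vertex of a metric graph goes back to Pauwelussen \cite{Pa} and Jimbo and Morita \cite{JM}. Matano and Jimbo \cite{MJ} studied minimal limit states and the transitivity of propagation on general graphs. The reduction of thin networks to graphs is classical, see for instance \cite{Ko}. Logic gates made of capillary tubes were realized experimentally for chemical waves by T\'oth and Showalter \cite{TS}. The encoding of Turing machines by implications without negation is standard in logic programming \cite{DEGV}, and undecidability is known for other dynamical systems \cite{Mo,CMPP}. To our knowledge, no result of this kind was available for \eqref{eq}, which is scalar, preserves order and has a gradient structure.

\subsection{Blocking is undecidable}

Our first result concerns a periodic wall in which two entrances are drilled. Only the distance between them varies.

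\begin{theorem}\label{thm1}
Let $N\ge3$ and let $E$ be a recursively enumerable set of positive integers. There are $\lambda>0$ and walls $(K_n)_{n\ge1}$ with the following properties.
\begin{itemize}
\item[(i)] All the $K_n$ are obtained from one closed set $K$, which is $\lambda$-periodic in $x_2,\dots,x_N$, by two modifications in bounded sets. The first one is fixed, and the second one is the translate by $n\lambda e_2$ of a fixed one.
\item[(ii)] Every solution of \eqref{eq} and \eqref{past} in $\R^N\setminus K_n$ propagates completely if $n\in E$, and is blocked if $n\notin E$.
\end{itemize}
The same walls have property {\rm(ii)} for $f_\eta$, for all $|\eta|$ small enough, independently of $n$.
\end{theorem}

For instance, there is a wall that lets the front through exactly when $n$ is prime. The choice of an undecidable set $E$ gives the following consequence.

\begin{corollary}
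If $N\ge3$, there is a family of walls as in Theorem~$\ref{thm1}${\rm(i)} for which the front is always either blocked or completely propagating, and for which no algorithm can tell from $n$ which of the two occurs.
\end{corollary}

Thus the gap between the sufficient conditions for blocking and for propagation cannot be closed, for general walls, by any criterion that can be checked in finitely many steps. By the last assertion of Theorem~\ref{thm1}, this is not caused by a parameter sitting at a critical value. The walls contain thin channels and are unbounded in the transverse directions. The theorem does not exclude sharp criteria in restricted classes, such as the funnels of \cite{HZ}.

\subsection{Classification of the transmission laws of junctions}

Assume that $\Omega$ is the union of a bounded set and of $m$ disjoint straight half-cylinders with bounded connected cross sections, called branches. Let $s_j$ be the axial coordinate in the branch $j$, tending to $+\infty$ along it. For $I\subset\{1,\dots,m\}$, fronts sent in through the branches in $I$ are described by an entire solution such that, uniformly as $t\to-\infty$,
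\begin{equation}\label{pastI}
u(t,x)-\phi(-s_j-ct)\to0\ \text{ in each branch }j\in I,\qquad u(t,x)\to0\ \text{ elsewhere},
\end{equation}
see \cite{GHS}. Any such solution converges as $t\to+\infty$ to a steady state $U_I$, which is characterized in Lemma~\ref{minimal} below. The \emph{transmission law} of $\Omega$ is the map
$$\mathcal T(I)=\big\{j:\ U_I\to1\text{ along the branch }j\big\}.$$

\begin{theorem}\label{thm2}
Let $N\ge3$ and $m\ge1$. A map $\mathcal T$ from the set of subsets of $\{1,\dots,m\}$ to itself is the transmission law of a domain of $\R^N$ with $m$ branches if and only if, for all $I\subset I'$,
\begin{equation}\label{closure}
\mathcal T(\emptyset)=\emptyset,\qquad I\subset\mathcal T(I)\subset\mathcal T(I'),\qquad\mathcal T(\mathcal T(I))=\mathcal T(I).
\end{equation}
\end{theorem}

The conditions \eqref{closure} are consequences of the comparison principle, and the theorem says that there is no other constraint. The restriction on the dimension is needed.

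\begin{proposition}\label{plane}
If $N=2$ and $\Omega$ has four branches, numbered in cyclic order, then one cannot have both $\mathcal T(\{1\})=\{1,3\}$ and $\mathcal T(\{2\})=\{2,4\}$.
\end{proposition}

\subsection{A general dichotomy and the possible rates of spreading}

Let now $u_0:\overline\Omega\to[0,1]$ be continuous and compactly supported, and let $u^\eta$ be the solution of \eqref{eq} with reaction $f_\eta$ and initial datum $u_0$. We say that $u^\eta$ is \emph{confined} if $\sup_{t\ge0}u^\eta(t,x)\to0$ as $|x|\to+\infty$, and we set
$$\mathcal R_\eta(t)=\sup\big\{|x|:\ u^\eta(t,x)>\theta\big\}.$$
A weak form of the dichotomy of \cite{HZ} survives in all geometries.

\begin{theorem}\label{thm3}
For any unbounded domain $\Omega\subset\R^N$, $N\ge2$, and any $u_0$ as above, there is $\eta^*\in[-\eta_0,\eta_0]$ such that $u^\eta$ is confined for $\eta<\eta^*$, whereas, for $\eta>\eta^*$,
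$$\liminf_{t\to+\infty}\frac{|\{u^\eta(t,\cdot)>\theta\}|}{t}>0\qquad\text{and hence}\qquad\liminf_{t\to+\infty}\frac{\mathcal R_\eta(t)}{t^{1/N}}>0 .$$
\end{theorem}

In a periodic domain one would expect $\mathcal R_\eta$ to grow linearly. It turns out that the exponent $1/N$ cannot be improved.

\begin{theorem}\label{thm4}
Let $N\ge3$.
\begin{itemize}
\item[(i)] For every rational $\gamma\in[1/N,1]$, there are a periodic domain and a compactly supported $u_0$ such that $\mathcal R_\eta(t)\asymp t^\gamma$ as $t\to+\infty$, for all $|\eta|$ small enough.
\item[(ii)] There are a periodic domain and a compactly supported $u_0$ such that, for all $|\eta|$ small enough,
$$\liminf_{t\to+\infty}\frac{\mathcal R_\eta(t)}{t^{1/N}}<+\infty\qquad\text{and}\qquad\limsup_{t\to+\infty}\frac{\mathcal R_\eta(t)}{t}>0 .$$
\end{itemize}
\end{theorem}

These constructions use channels that pass over one another. Proposition~\ref{plane} shows that such crossings cannot be imitated in the plane, which suggests the following statement. We do not prove it here.

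\begin{conjecture}
If $N=2$ and $\Omega$ is periodic, then $\liminf_{t\to+\infty}\mathcal R_\eta(t)/t>0$ for all $\eta>\eta^*$.
\end{conjecture}

\noindent\textbf{Outline of the paper.} In Section~\ref{s2}, we show that in a network of long thin tubes the solutions of \eqref{eq} follow an explicit discrete dynamics, for all times and uniformly over the network. In Section~\ref{s3}, we show that this dynamics can apply any periodic system of implications. Theorem~\ref{thm1} is proved in Section~\ref{s4}, Theorem~\ref{thm2} and Proposition~\ref{plane} in Section~\ref{s5}, and Theorems~\ref{thm3} and~\ref{thm4} in Section~\ref{s6}.

\section{Fronts in thin networks}\label{s2}

\subsection{A subsolution in straight tubes}\label{bump}

Fix $\beta\in(\theta,1)$ with $F(\beta)>0$. Then $F<F(\beta)$ in $[0,\beta)$ and $f(\beta)>0$, so we can fix
$$0<\omega<\inf_{0\le s<\beta}\frac{F(\beta)-F(s)}{\beta-s}.$$
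The solution of $\psi''+f(\psi)=\omega$ with $\psi(0)=\beta$ and $\psi'(0)=0$ is even. Since $\psi'^2/2=F(\beta)-F(\psi)-\omega(\beta-\psi)$, it decreases to $0$ on some interval $[0,r]$. We extend it by $0$ outside $[-r,r]$ and call its translates \emph{bumps}. Set $\sigma_0=\omega/(2\|\psi'\|_\infty)$.

In a straight tube with axial coordinate $s$, the function $\psi(s-s_0-\sigma t)$ is a subsolution of \eqref{eq} for $|\sigma|\le\sigma_0$, as long as its support stays in the tube. Hence a solution that lies above a bump stays above it, and lies above any other bump of the same tube after a time proportional to the distance between them. We refer to this as \emph{sliding}. In particular, a nonnegative stationary supersolution which is above one bump is at least $\beta$ in the tube, at distance at least $r$ from its ends.

In the same way, with $\chi(s)=\psi(\max(s,0))$, the function $\chi(\pm x_1-s_0-\sigma t)$ is a subsolution if $\pm\nu_1\ge0$ on the part of $\partial\Omega$ in its support. We also note that a steady state whose infimum over a whole domain exceeds $\theta$ is equal to $1$, by comparison with the solutions of $\dot\xi=f(\xi)$.

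\subsection{Networks and the firing rule}

A \emph{network} is a connected graph drawn in $\R^N$. Its edges are segments joining two vertices or half-lines issuing from a vertex, and they meet only at common endpoints. Each edge $e$ has a weight $a_e>0$. The \emph{star} of a vertex is the finite list of the directions and weights of its edges. We require that there be finitely many different stars, that the segments have bounded lengths, and that the distances between distinct vertices and between disjoint edges be bounded below.

The reaction enters the discrete dynamics through the single number
\begin{equation}\label{rho}
\rho=\Big(\frac{F(1)-F(\theta)}{-F(\theta)}\Big)^{1/2}>1 .
\end{equation}
Let $I$ be a set of edges at a vertex $v$, let $I^c$ be the set of the other edges at $v$, and write $a(I)=\sum_{e\in I}a_e$. We say that $I$ \emph{fires} $v$ if
\begin{equation}\label{fire}
a(I^c)<\rho\,a(I).
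\end{equation}
We always assume that the network is \emph{nonresonant}, that is, $a(I^c)\ne\rho\,a(I)$ for all $v$ and $I$. An arbitrary set $S$ of edges fires $v$ if its edges at $v$ do. Given $S_0$, we define $S_{n+1}$ as the union of $S_n$ and of all edges at the vertices fired by $S_n$, and we set $S_\infty=\bigcup_nS_n$. A set $S$ is \emph{closed} if it contains all edges at the vertices that it fires. The set $S_\infty$ is closed.

For each star, we fix a smooth domain $J$ made of a bounded part and of disjoint half-cylinders $\{s>R\}$ around the directions of the edges, the cross section for $e$ being a ball of measure $a_e$. The domain $\Omega_{\lambda,\eps}$ is obtained by dilating the network by a factor $\lambda\ge1$, replacing each edge with a straight tube whose cross section is a ball of measure $\eps^{N-1}a_e$, and using the model $v+\eps J$ near each vertex $v$. We take $\eps<1/R$ so small that distinct pieces do not overlap. The copy of the bounded part of $J$ is the \emph{junction} at $v$. We write $\Sigma_v(l)$ for the union of this junction and of the portions $\{s<l\}$ of the adjacent tubes, where $s$ is the axial distance to $v$.

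Let $\ell\ge2r+3$, and assume that all dilated edges have length at least $3\ell$. The \emph{middle} of an edge is the part of its tube outside all the sets $\Sigma_v(\ell)$. Its \emph{center} is its midpoint or, for a half-line, the point $s=2\ell$. An edge is \emph{lit} at time $t$ if $u(t,\cdot)$ lies above the bump placed at its center. A lit edge remains lit.

\begin{theorem}\label{reduction}
For every small $\delta\in(0,\theta)$ and then every large $\ell$, the following holds in $\Omega_{\lambda,\eps}$ when $\lambda$ is as above and $\eps$ is small. There are $\delta_0\in(0,\delta]$ and $\tau,T>0$ such that, for every set of edges $S_0$ and every solution $u$ of \eqref{eq}:
\begin{itemize}
\item[(i)] If the edges of $S_0$ are lit at time $0$, those of $S_n$ are lit at time $nT$.
\item[(ii)] If $u(0,\cdot)\le\delta_0$ outside the middles of the edges of $S_0$, then, for $0\le t\le n\tau$, one has $u\le\delta$ in the middle of each edge not in $S_n$, and in each set $\Sigma_v(\ell)$ such that no edge at $v$ is in $S_n$.
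\item[(iii)] For every closed set $S$, there is a stationary supersolution $\overline U\ge\delta_0$ equal to $1$ in the middles of the edges of $S$ and to $\delta$ in the other middles.
\end{itemize}
The conditions on $\delta,\ell,\eps$ depend on the network only through its stars and the lower bounds on distances.
\end{theorem}

\subsection{Auxiliary results on steady states near a junction}

We first recall how the Kirchhoff condition arises. In this subsection, all solutions take values in $[0,1]$ and satisfy the Neumann condition on the lateral boundary.

\begin{lemma}\label{compact}
Fix a star and $l>1$, and let $\eps_k\to0$. Let $V^k$ solve $\Delta V^k+g^k=0$ in $\Sigma_v(l)$ for $\eps=\eps_k$, where the $g^k$ are uniformly bounded and $g^k=g_e(V^k)$ in the tube $e$, with $g_e$ continuous. Then there are $\xi\in[0,1]$ and $V_e\in C^2([0,l])$ with
\begin{equation}\label{kirchhoff}
V_e''+g_e(V_e)=0,\qquad V_e(0)=\xi,\qquad\sum_ea_eV_e'(0)=0,
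\end{equation}
such that, along a subsequence, $V^k\to\xi$ uniformly in the junction and $V^k-V_e(s)\to0$ uniformly in the portion $\{s\le l'\}$ of the tube $e$, for every $l'<l$. The mean of $V^k$ over the end section $\{s=l\}$ tends to $V_e(l)$.
\end{lemma}

\begin{proof}
Let $m^k_e(s)$ be the mean of $V^k$ over a cross section. By the Neumann condition, $-(m_e^k)''$ is the mean of $g^k$. So $m^k_e$ is bounded in $C^{1,1}([\eps_kR,l])$ and, along a subsequence, converges together with its derivative to some $V_e$. The junction has volume $O(\eps_k^N)$. Integrating the equation over it gives $\sum_ea_e(m^k_e)'(\eps_kR)=O(\eps_k)$.

Let $l'<l''<l$. Testing the equation with $V^k$ times the square of a cut-off function of $s$ gives $\int_{\Sigma_v(l'')}|\nabla V^k|^2\le C\eps_k^{N-1}$. The function $y\mapsto V^k(v+\eps_ky)$ thus has Dirichlet integral $O(\eps_k)$ and Laplacian $O(\eps_k^2)$ in the corresponding part of the fixed domain $J$. By the Poincar\'e inequality and local elliptic estimates, the oscillation of $V^k$ is $O(\sqrt{\eps_k})$ over the junction and over each cross section with $s\le l'$. All the assertions follow.
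\end{proof}

The next two lemmas show that \eqref{fire} is the exact condition for passing a junction.

\begin{lemma}\label{pass}
If $\ell$ is large and $\eps$ is small, the following holds whenever $I$ fires $v$. Any steady state $V$ in $\Sigma_v(\ell)$ such that $V\ge\beta$ in the portions $\{r+1\le s\le\ell-r\}$ of the tubes of $I$ satisfies $V>\beta$ in $\overline{\Sigma_v(2r+1)}$.
\end{lemma}

\begin{proof}
Otherwise, there are counterexamples with $\ell_k\to+\infty$ and $\eps_k\to0$, for a fixed star and a fixed $I$. Lemma~\ref{compact} and a diagonal extraction give functions $V_e:[0,+\infty)\to[0,1]$ solving \eqref{kirchhoff} with $g_e=f$. It is enough to show that they are all equal to $1$.

If $e\in I$, then $V_e\ge\beta$ in $[r+1,+\infty)$, whence $V_e(+\infty)=1$ and $V_e'(+\infty)=0$. As $F<F(1)$ in $[0,1)$, the first integral of the equation yields
$$V_e'(0)=\sqrt{2(F(1)-F(\xi))}.$$
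If $e\in I^c$, then $V_e'(0)\ge-\sqrt{2F(\xi)^-}$, where $F^-=\max(-F,0)$. Indeed, in the opposite case the constant $V_e'^2/2+F(V_e)$ would exceed $\max(F(\xi),0)=\max_{[0,\xi]}F$, and $V_e$ would decrease and become negative.

Since $F(\theta)=\min_{[0,1]} F$, the definition \eqref{rho} gives $\rho^2F(\xi)^-\le F(1)-F(\xi)$. Therefore
$$0=\sum_ea_eV_e'(0)\ge\Big(a(I)-\frac{a(I^c)}{\rho}\Big)\sqrt{2(F(1)-F(\xi))},$$
and \eqref{fire} forces $\xi=1$. All the numbers $V_e'(0)$ are then nonnegative, hence zero, and $V_e\equiv1$.
\end{proof}

If $I$ does not fire $v$, let $W_{v,I}$ be the smallest nonnegative steady state in $\Sigma_v(\ell)$ which is equal to $1$ on the end sections of the tubes of $I$, and to $\delta$ on those of $I^c$. It is obtained by monotone iteration from $0$, and $0<W_{v,I}\le1$ in $\overline{\Sigma_v(\ell)}$. If $I$ fires $v$, we set $W_{v,I}\equiv1$. Notice that $W_{v,I}\le W_{v,I'}$ if $I\subset I'$, and that $W_{v,\emptyset}\le\delta$.

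\begin{lemma}\label{stop}
If $\delta$ is small, then $\ell$ is large, and then $\eps$ is small, the following holds whenever $I$ does not fire $v$: one has $W_{v,I}\le\delta$ near the end section of each tube of $I^c$.
\end{lemma}

\begin{proof}
By nonresonance, $a(I^c)>\rho\,a(I)$. Since there are finitely many cases, we can take $\delta$ so small and then $\ell$ so large that, in all of them,
\begin{equation}\label{choice1}
a(I^c)\sqrt{2(F(\delta)-F(\theta))}>a(I)\sqrt{2(F(1)-F(\theta))+\ell^{-2}}
\end{equation}
and
\begin{equation}\label{choice2}
\ell>\int_\delta^\theta\frac{ds}{\sqrt{2(F(\delta)-F(s))}} .
\end{equation}
The integral converges because $f(\delta)<0$.

Consider the boundary value problem satisfied by $W_{v,I}$, with $f$ replaced by $\min(f,0)$ in the tubes of $I^c$. As $0$ and $1$ are a sub- and a supersolution, it has a solution $0\le V^\eps\le1$. Take any sequence $\eps\to0$, and a subsequence and a limit $(\xi,V_e)$ as in Lemma~\ref{compact}. We claim that $\xi<\theta$.

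For $e\in I$, one has $V_e(\ell)=1$ and $V_e'^2=V_e'(\ell)^2+2(F(1)-F(V_e))$. Thus $|V_e'|\ge|V_e'(\ell)|$ in $[0,\ell]$, so that $|V_e'(\ell)|\le1/\ell$ and
$$V_e'(0)\le\sqrt{2(F(1)-F(\theta))+\ell^{-2}} .$$
For $e\in I^c$, the function $V_e$ is convex, $V_e(\ell)=\delta$, and $V_e'^2/2+F(\min(V_e,\theta))$ is constant. If $\xi\ge\theta$, this gives $V_e'(0)\le-\sqrt{2(F(\delta)-F(\theta))}$, and \eqref{choice1} contradicts \eqref{kirchhoff}. The claim is proved.

Let $e\in I^c$. If $V_e\ge\delta$ in $[0,\ell]$, then $V_e$ is strictly convex and decreasing, with $-V_e'\ge\sqrt{2(F(\delta)-F(V_e))}$, which contradicts \eqref{choice2}. So $V_e(s_e)<\delta$ for some $s_e\in(0,\ell)$.

The function $V^\eps$ is subharmonic in the tubes of $I^c$. For small $\eps$ in the subsequence, the maximum principle thus gives $V^\eps<\theta$ in these tubes, and $V^\eps\le\delta$ in their portions $\{s_e\le s\le\ell\}$. By the first inequality, $V^\eps$ solves the original problem, whence $W_{v,I}\le V^\eps$. As the sequence was arbitrary, the lemma follows.
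\end{proof}

\subsection{Proof of Theorem~\ref{reduction}}

\emph{Step 1: proof of} (i). Assume that a set $I$ of lit edges fires $v$. By sliding, after a bounded time $u$ lies above the bump $\psi(s-\ell+r)$ in each tube of $I$. Solve the parabolic equation in $\Sigma_v(\ell)$ with the sum of these bumps as initial datum, and with zero Dirichlet conditions on the end sections. This solution stays below $u$ and increases to a steady state $V$. By sliding, $V$ satisfies the assumption of Lemma~\ref{pass}. So $u\ge\beta$ in $\Sigma_v(2r+1)$ after a finite time.

Then $u\ge\psi(s-r-1)$ in all the tubes at $v$, and a further sliding lights them all. The total time is bounded by some $T$ independent of $v$ and $I$, because there are finitely many stars and the segments have bounded lengths. An induction gives (i).

\emph{Step 2: proof of} (ii). Since $f(\delta)<0$, we can fix $\tau>0$ so small that
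$$\frac{3z^2}{\tau}-6z\ge f(\delta+z^3)\qquad\text{for }0\le z\le(1-\delta)^{1/3}.$$
Then
$$q(t,s)=\min\Big(1,\ \delta+\big((\ell+1+t/\tau-s)^+\big)^3\Big)$$
is a supersolution in a straight tube. For $0\le t\le\tau$, it is equal to $1$ near $s=\ell$ and to $\delta$ for $s\ge\ell+2$.

We define a function $\overline u_n$ for $n\tau\le t\le(n+1)\tau$. In each $\Sigma_v(\ell)$, it is $W_{v,I}$, where $I$ is the set of edges of $S_n$ at $v$. In the middle of an edge $e$, it is
\begin{itemize}
\item $1$, if $e\in S_n$ or if $e$ has two endpoints fired by $S_n$;
\item $q(t-n\tau,s)$, if $e\notin S_n$ has exactly one endpoint fired by $S_n$, $s$ being measured from that endpoint;
\item $\delta$ in the remaining case, that is, if $e\notin S_{n+1}$.
\end{itemize}
The function $\overline u_n$ is continuous and is a supersolution in each piece. Near an end section of $\Sigma_v(\ell)$, it is constant on the outer side, equal to $1$ or $\delta$. It is at most this constant on the inner side, by Lemma~\ref{stop}. So the jump of the axial derivative has the right sign, and $\overline u_n$ is a supersolution in $\Omega_{\lambda,\eps}$.

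The monotonicity of $W_{v,I}$ in $I$ gives $\overline u_n\le\overline u_{n+1}$ at time $(n+1)\tau$. Let $\delta_0\in(0,\delta]$ be a lower bound for the finitely many functions $W_{v,I}$. Under the assumption of (ii), $u\le\overline u_0$ at time $0$. By comparison, $u\le\overline u_n$ for $n\tau\le t\le(n+1)\tau$ and all $n$, and (ii) follows.

\emph{Step 3: proof of} (iii). If $S_0=S$ is closed, the second case above does not occur, and $\overline U=\overline u_0$ has the required properties.\qed

\begin{remark}\label{robust}
The number $\rho$ associated with $f_\eta$ depends continuously on $\eta$. By nonresonance, the firing rule is thus the same for $f$ and $f_{\pm\eta_1}$ if $\eta_1>0$ is small. We can choose $\delta,\ell,\lambda,\eps$ suitable for both $f_{-\eta_1}$ and $f_{\eta_1}$. Subsolutions for the former and supersolutions for the latter keep these properties for all $f_\eta$ with $|\eta|\le\eta_1$. The constructions below therefore work for all these reactions at once, and we write them for $f$ only.
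\end{remark}

\section{Networks that apply prescribed rules}\label{s3}

Let $\mathcal X$ be a finite set and $0\le d\le N$. The elements of $X=\mathcal X\times\Z^d$ are called \emph{atoms}. A \emph{rule} $P\Rightarrow y$ consists of a nonempty finite set $P\subset X$ of premises and of a conclusion $y\in X$. A \emph{system} is a set of rules formed by all the $\Z^d$-translates of finitely many rules. It is \emph{connected} if the graph joining each premise to the corresponding conclusion is connected. Given $A_0\subset X$, we set
$$A_{n+1}=A_n\cup\big\{y:\text{ there is a rule }P\Rightarrow y\text{ with }P\subset A_n\big\},\qquad A_\infty=\bigcup_nA_n .$$
The group $\Z^d$ acts on $\R^N$ by translation of the last $d$ coordinates.

\begin{proposition}\label{realize}
Let $N\ge3$. For any connected system, there are a $\Z^d$-periodic network, vertices $(v_x)_{x\in X}$ placed periodically, and an integer $m_0$ with the following properties. If $d<N$, one may attach to any of the $v_x$ one half-line directed by $e_1$ or $-e_1$, and the resulting networks have their stars in a fixed finite list and obey the same bounds on distances. Let $A_0\subset X$, and let $S_0$ consist, for each $x\in A_0$, either of the half-line at $v_x$ or of all the edges at $v_x$. Then:
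\begin{itemize}
\item[(a)] $S_{m_0(n+1)}$ contains all the edges at $v_x$, for every $x\in A_n$;
\item[(b)] every segment in $S_n$ is within graph distance $m_0$ of some $v_x$ with $x\in A_n$, and a half-line at $v_x$ belongs to $S_n$ only if $x\in A_n$;
\item[(c)] if $A_\infty=X$, then $S_\infty$ contains all the edges.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a circuit.} We first build a periodic directed graph, made of \emph{nodes} and \emph{wires}. Each atom $x$ has an OR node $v_x$. Each rule $P\Rightarrow y$ has an AND node, which receives a wire from every $v_x$ with $x\in P$ and emits one wire. The wires emitted by the rules with conclusion $y$ are merged two at a time by auxiliary OR nodes, and the single resulting wire enters $v_y$. A half-line at $v_y$ is counted as a further input of $v_y$. Each OR node thus has at most two inputs.

\emph{Step 2: the weights.} At every node, each input edge has weight $1$. At an OR node, we give the output edges a total weight $b<\rho-1$. Since $1+b<\rho$, any one input fires the node. At an AND node with $k$ inputs, we give the output edge a weight $b$ with
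$$(k-1)\rho<b<k\rho .$$
The set of all inputs then fires the node, and no smaller set of inputs does.

Each wire is replaced by a path of at least three edges, with weights $a_0,a_1,\dots,a_p$. Here $a_0$ is the output weight just chosen, $a_p=1$, and
$$a_1=\frac{a_0}{2\rho},\qquad a_{i+1}<\rho\,a_i\quad(1\le i<p).$$
This is possible because $\rho>1$. Each edge of the path fires the vertex that it shares with the next one. But the second edge alone does not fire the vertex that it shares with the first one, so that the wire conducts in one direction only.

The firing properties just listed come from strict inequalities between finitely many weights. They persist under a small perturbation of the weights, which makes all stars nonresonant, with or without half-lines.

\emph{Step 3: the embedding.} We place one vertex of each $\Z^d$-orbit at a generic point of $\R^N$, extend by periodicity, and draw straight edges, including all possible half-lines. Almost surely, no vertex lies on the line supporting an edge not adjacent to it, and distinct translates of an edge are disjoint. Consider two nonadjacent edges in different orbits, not both half-lines. The quotient graph is simple, so one of them is a segment having an endpoint whose orbit contains none of the other endpoints involved. The two edges can meet only if this endpoint lies in the plane spanned by the other edge and the remaining endpoint. As $N\ge3$, this is a null event. Excluding countably many null events, we get an embedding. The bounds on distances follow from periodicity.

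\emph{Step 4: the dynamics.} Properties (a) and (c) follow from Step~2. To prove (b), let $Y_0=\{v_x:x\in A_0\}$. Define $Y_{n+1}$ by adding to $Y_n$ the AND nodes all of whose wires come from $Y_n$, and the OR nodes receiving a wire from $Y_n$. For a set $Y$ of nodes, let $S(Y)$ consist of the half-lines at $Y$, of all the edges of the wires leaving $Y$, and of all the edges but the first of the wires entering $Y$.

By Step~2, a vertex fired by $S(Y_n)$ is either a node of $Y_{n+1}$, or an interior vertex of a wire whose two edges are already in $S(Y_n)$. Hence $S_n\subset S(Y_n)$ for all $n$. Moreover, by induction, $v_x\in Y_n$ only if $x\in A_n$, and every other node of $Y_n$ is at a bounded graph distance from such a $v_x$. This gives (b).
\end{proof}

We will use two conventions. Firstly, a Turing machine is described by its table $(w_{i,j})_{i\in\Z,\,j\ge0}$. The entry $w_{i,j}$ records the content of the cell $i$ at step $j$, together with the state of the machine if the head is on that cell. It belongs to a finite alphabet $\mathcal A$, and there is a map $\Gamma:\mathcal A^3\to\mathcal A$ such that
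$$w_{i,j+1}=\Gamma(w_{i-1,j},w_{i,j},w_{i+1,j}).$$
We denote by $\square\in\mathcal A$ a blank cell, and by $\at s\in\mathcal A$ a blank cell scanned in the initial state.

Secondly, let $(\ee_k)$ be the canonical basis of $\Z^d$. By \emph{adding a master atom}, we mean adding an element $\at H$ to $\mathcal X$, with the rules
\begin{equation}\label{master}
\at H_z\Rightarrow\at H_{z\pm\ee_k}\quad(1\le k\le d),\qquad\at H_z\Rightarrow\at X_z\quad(\at X\in\mathcal X\setminus\{\at H\}).
\end{equation}
This makes any system connected. These rules have no effect as long as no atom $\at H_z$ is reached, and give $A_\infty=X$ otherwise. Below, several conclusions after one arrow stand for several rules.

\section{Undecidability of blocking: proof of Theorem~\ref{thm1}}\label{s4}

\emph{Step 1: the rules.} Take a Turing machine which, started from
$$w_{0,0}=\at s,\qquad w_{i,0}=\at 1\ \text{ for }1\le i\le n,\qquad w_{i,0}=\square\ \text{ otherwise},$$
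halts if and only if $n\in E$. Let $d=N-1\ge2$, and let $\mathcal X$ consist of $\mathcal A$, of six elements $\at P,\at P^\pm,\at Q,\at Q^\pm$, and of a master atom $\at H$. Besides \eqref{master}, the rules are
\begin{gather*}
\at P_z\Rightarrow\at s_z,\ \at P^+_{z+\ee_1},\ \at P^-_{z-\ee_1};\qquad\at Q_z\Rightarrow\at Q^+_{z+\ee_1},\ \at Q^-_z;\\
\at P^\pm_z\Rightarrow\at P^\pm_{z\pm\ee_1};\qquad\at Q^\pm_z\Rightarrow\at Q^\pm_{z\pm\ee_1};\\
\at P^-_z\Rightarrow\square_z;\qquad\at Q^+_z\Rightarrow\square_z;\qquad\{\at P^+_z,\at Q^-_z\}\Rightarrow\at 1_z;\\
\{\at a_{z-\ee_1},\at b_z,\at c_{z+\ee_1}\}\Rightarrow\Gamma(\at a,\at b,\at c)_{z+\ee_2}\qquad(\at a,\at b,\at c\in\mathcal A),
\end{gather*}
together with $\at a_z\Rightarrow\at H_z$ for each $\at a\in\mathcal A$ that carries the halting state.

Let $A_0=\{\at P_0,\at Q_{n\ee_1}\}$. The first three lines write the initial row of the table along $\Z\ee_1$. The fourth one writes $w_{i,j}$, and no other symbol, at $i\ee_1+j\ee_2$. Consequently, $A_\infty=X$ if $n\in E$, and $A_\infty$ contains no atom $\at H_z$ if $n\notin E$.

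\emph{Step 2: the walls.} Apply Proposition~\ref{realize}. Attach a half-line directed by $e_1$ to each $v_{\at H_z}$; these are the \emph{exits}. Attach a half-line directed by $-e_1$ to $v_x$ for the two atoms $x\in A_0$; these are the \emph{entrances}, and they form the set $S_0$.

By \cite[Lemma~3.1]{HZ}, there are $R_0>0$ and $\Psi\in C^2(\overline{B_{R_0}})$ such that
$$\Delta\Psi+f(\Psi)=0\ \text{ and }\ 0\le\Psi<1\ \text{ in }B_{R_0},\qquad\Psi=0\ \text{ on }\partial B_{R_0},\qquad\max\Psi=\Psi(0)>\theta .$$
Choose $\delta,\ell,\lambda,\eps$ as in Theorem~\ref{reduction}, independently of $n$, with $\lambda>2R_0+4$. Fix $B$, independently of $n$, such that the slab $\{|x_1|<B\}$ contains the junctions, the bounded tubes, and the portions $\{s\le3\ell\}$ of the unbounded tubes. We modify $\Omega_{\lambda,\eps}$ only for $|x_1|>B':=B+3r$.

On the left, we let the two entrances open into the half-space $\{x_1<-B'-1\}$ through rounded rims on which $\nu_1\ge0$.

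On the right, we turn each exit into a horn $\{|y|<h(x_1)\}$, where $y$ is the transverse coordinate from its axis, and
$$h(x_1)=h_0(\kappa(x_1-B')),\qquad B'\le x_1\le B'+2/\kappa .$$
Here $h_0$ is smooth and nondecreasing. It is equal to the radius of the exit in $(-\infty,0]$ and to $R_0+1$ in $[1,+\infty)$. The small number $\kappa>0$ will be chosen in Step~4, independently of $n$. The horns open into the half-space $\{x_1>M\}$, with $M=B'+2/\kappa+1$, through disjoint rounded rims on which $\nu_1\le0$.

Call $\Omega_n$ the resulting domain. The walls $K_n=\R^N\setminus\Omega_n$ satisfy (i), where $K$ is given by the same construction without entrances. Let now $u$ solve \eqref{eq} and \eqref{past} in $\Omega_n$.

\emph{Step 3: blocking for $n\notin E$.} By Proposition~\ref{realize}(b), the closed set $S_\infty$ contains the entrances and no exit. Take the supersolution $\overline U$ of Theorem~\ref{reduction}(iii), and extend it from $\{|x_1|\le B\}$ by $1$ on the left and by $\delta$ on the right. It is a supersolution in $\Omega_n$, bounded below by $\delta_0$. By \eqref{past}, $u(t,\cdot)\le\overline U$ for all very negative $t$, hence for all $t$.

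Thus $u\le\delta$ in $\R\times\{x_1\ge M\}$. Choose $\mu>0$ with $f(s)\le-\mu^2s$ in $[0,\delta]$. For all $t\ge t_0$ and $x_1\ge M$, the maximum principle gives
$$u(t,x)\le\delta e^{-\mu(x_1-M)}+\delta e^{-\mu^2(t-t_0)} .$$
Letting $t_0\to-\infty$, we obtain \eqref{blocked}.

\emph{Step 4: complete propagation for $n\in E$.} By \eqref{past}, $u(t_0,x)\ge\chi(x_1+L)$ for some $t_0$ and some large $L$. The solution starting from this stationary subsolution increases, locally uniformly, to a steady state $0<U\le1$. It suffices to show that $U\equiv1$.

Sliding $\chi$ to the right gives $U\ge\beta$ for $x_1\le-B-r$. Hence the entrances are lit for $U$. Step~1 of the proof of Theorem~\ref{reduction} only involves the unmodified part of the domain, so all the edges are lit, by Proposition~\ref{realize}(c). By sliding and Lemma~\ref{pass},
\begin{equation}\label{left}
U\ge\beta\quad\text{in }\Omega_n\cap\{x_1\le B+2r\}.
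\end{equation}

In a horn, consider the function
$$\zeta(x)=x_1+\frac{h'(x_1)}{2h(x_1)(1+h'(x_1)^2)}\,\big(|y|^2-h(x_1)^2\big).$$
A direct computation gives $\nu\cdot\nabla\zeta=0$ on $\{|y|=h(x_1)\}$. Moreover, $\zeta=x_1$ in the straight parts, and $\|\zeta-x_1\|_{C^2}\to0$ as $\kappa\to0$. Where it is positive, the function $w=\psi(\zeta-B-r-\sigma_0t)$ satisfies
$$w_t-\Delta w-f(w)=-\omega-\sigma_0\psi'-\psi''\,(|\nabla\zeta|^2-1)-\psi'\,\Delta\zeta\le0$$
if $\kappa$ is small. So bumps can be slid through the horns. In particular, $U\ge\beta$ in a straight cylinder of radius $R_0+1$ and length $1/\kappa-r$.

Choose now $\mu>0$ with $f(s)\ge\mu^2(1-s)$ in $[\beta,1]$. By comparison, $1-U\le2e^{-\mu D}$ at distance at least $D$ from both ends of this cylinder. For small $\kappa$, the function $U$ therefore lies above a translate of $\Psi$ centered on the axis. Since $U>0$, the strong maximum principle allows us to move this translate continuously, as long as its ball stays in $\Omega_n$. We move it along the axis into $\{x_1>M\}$, and then anywhere in that half-space. This gives $U\ge\Psi(0)>\theta$ for $x_1>M+R_0$.

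Any limit of translates of $U$ with $x_1\to+\infty$ is thus equal to $1$, that is, $U\to1$ uniformly as $x_1\to+\infty$. Hence $U\ge\chi(L'-x_1)$ for some large $L'$. Sliding this function to the left gives $U\ge\beta$ for $x_1\ge B+r$. Together with \eqref{left}, we get $U\ge\beta$ in $\Omega_n$, whence $U\equiv1$.

The last assertion of the theorem follows from Remark~\ref{robust}: one carries out Step~3 with $f_{\eta_1}$ and Step~4 with $f_{-\eta_1}$.\qed

\section{Transmission laws: proofs of Theorem~\ref{thm2} and Proposition~\ref{plane}}\label{s5}

In this section, $\Omega$ has $m$ branches. A steady state which is above a bump in a branch tends to $1$ along it, since by sliding all its limits under translation are at least $\beta$. If a steady state has upper limit $1$ along a branch, the strong maximum principle shows that some of its translates converge locally uniformly to $1$. So it is above a bump, and it tends to $1$.

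\begin{lemma}\label{minimal}
For each $I$, there is a steady state $U_I$ tending to $1$ along the branches in $I$, which lies below every stationary supersolution $0\le U\le1$ with this property. It is the limit of the solution starting from one bump in each branch in $I$. Every solution of \eqref{eq} and \eqref{pastI} converges locally uniformly to $U_I$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $U_I$ be the increasing limit of the solution starting from these bumps. It tends to $1$ along the branches in $I$. A supersolution $U$ as in the statement lies above bumps located far away in these branches. By sliding it lies above the initial bumps, hence above $U_I$.

Let $u$ satisfy \eqref{pastI}. The same argument gives $\liminf_{t\to+\infty}u\ge U_I$ locally uniformly. Choose $\kappa,\mu>0$ with $f'\le-\mu$ in $[0,\kappa]\cup[1-\kappa,1]$. The set $\{U_I<1-\kappa\}$ meets each branch in $I$ in a bounded set, so that $u\le\kappa$ on it for $t\le t_0$, if $t_0$ is very negative. Hence, where $u>U_I$ and $t\le t_0$, both values lie in $[0,\kappa]$ or both lie in $[1-\kappa,1]$. So $(u-U_I)^+$ is a bounded subsolution of $w_t=\Delta w-\mu w$ for $t\in(-\infty,t_0]$, and it must vanish. Therefore $u\le U_I$ at all times.
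\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm2}$]
For any domain with $m$ branches, $\mathcal T(\emptyset)=\emptyset$ and $I\subset\mathcal T(I)$. If $I\subset\mathcal T(I')$, then $U_I\le U_{I'}$ by Lemma~\ref{minimal}, whence $\mathcal T(I)\subset\mathcal T(I')$. This gives \eqref{closure}.

Conversely, let $\mathcal T$ satisfy \eqref{closure}. Take $d=0$, the atoms $1,\dots,m$, and the rules $I\Rightarrow j$ for $I\ne\emptyset$ and $j\in\mathcal T(I)\setminus I$. Add a master atom. If $A_0=I$, then \eqref{closure} gives $A_\infty=\mathcal T(I)$.

Apply Proposition~\ref{realize}, attach a half-line to each $v_j$, and take $\Omega=\Omega_{\lambda,\eps}$ as in Theorem~\ref{reduction}. Let $S_0$ be the set of the half-lines indexed by $I$, and start from the bumps at their centers. The half-line $j$ belongs to $S_\infty$ if and only if $j\in\mathcal T(I)$. In that case it is eventually lit, and $U_I\to1$ along it. Otherwise, $U_I\le\delta$ in its middle. So $\mathcal T$ is the transmission law of $\Omega$.
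\end{proof}

\begin{proof}[Proof of Proposition~$\ref{plane}$]
Assume the contrary, and write $U_1,U_2$ for $U_{\{1\}},U_{\{2\}}$. By the observations preceding Lemma~\ref{minimal}, one has $U_1>U_2$ far along the branches $1$ and $3$, and $U_1<U_2$ far along the branches $2$ and $4$.

Let $D$ be the connected component of $\{x\in\overline\Omega:U_1>U_2\}$ containing the end of the branch $3$. The function equal to $U_2$ in $D$ and to $U_1$ elsewhere is a supersolution. If $D$ did not contain the end of the branch $1$, this supersolution would tend to $1$ along that branch. It would then lie above $U_1$ by Lemma~\ref{minimal}, which is false in $D$.

So a path in $\{U_1>U_2\}$ joins the ends of the branches $1$ and $3$. Likewise, a path in $\{U_1<U_2\}$ joins those of the branches $2$ and $4$. These paths are disjoint, which contradicts the Jordan curve theorem.
\end{proof}

\section{Rates of spreading: proofs of Theorems~\ref{thm3} and~\ref{thm4}}\label{s6}

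\subsection{Proof of Theorem~\ref{thm3}}

The solutions $u^\eta$ are nondecreasing in $\eta$, and they tend to $0$ as $|x|\to+\infty$, locally uniformly in $t\ge0$. Let $\eta^*$ be the supremum of the values of $\eta$ for which $u^\eta$ is confined, with $\eta^*=-\eta_0$ if there are none. Then $u^\eta$ is confined for $\eta<\eta^*$. Let now $\eta^*<\eta'<\eta$ and $u=u^\eta$. We claim that
\begin{equation}\label{moves}
\inf_{t\ge1}\|u_t(t,\cdot)\|_\infty>0 .
\end{equation}

Since $f_{\eta'}'$ is negative near $0$ and $1$, and $f_{\eta'}<f_\eta$ in $(0,1)$, there is $\mu>0$ such that, for all small $\sigma>0$,
$$f_{\eta'}(s+\sigma)\le f_\eta(s)-\mu\sigma\qquad\text{for }0\le s\le1-\sigma .$$
If \eqref{moves} fails, then for each such $\sigma$ there is $t_1\ge1$ with $u_t(t_1,\cdot)\le\mu\sigma$. The function $\min(1,u(t_1,\cdot)+\sigma)$ is then a stationary supersolution for $f_{\eta'}$, and it lies above $u^{\eta'}(t_1,\cdot)$. Hence
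$$\limsup_{|x|\to+\infty}\ \sup_{t\ge0}u^{\eta'}(t,x)\le\sigma .$$
As $\sigma$ is arbitrarily small, $u^{\eta'}$ is confined. This contradiction proves \eqref{moves}.

By parabolic estimates, $u_t$ is uniformly H\"older continuous for $t\ge1$. Since $\Omega$ is uniformly smooth, \eqref{moves} gives $\int_\Omega u_t^2\ge c_0>0$ for $t\ge1$. The energy
$$\mathcal E(t)=\int_\Omega\Big(\frac{|\nabla u|^2}{2}-F_\eta(u)\Big)$$
is finite for $t>0$, because $u_0\in L^2(\Omega)$, and $\mathcal E'=-\int_\Omega u_t^2$. As $F_\eta\le0$ in $[0,\theta]$ and $F_\eta\le F_\eta(1)$ in $[0,1]$, we conclude that
$$F_\eta(1)\,\big|\{u(t,\cdot)>\theta\}\big|\ge-\mathcal E(t)\ge c_0(t-1)-\mathcal E(1).$$
The proof of Theorem~\ref{thm3} is complete.\qed

\subsection{Proof of Theorem~\ref{thm4}}

We build a periodic system which fills a discrete cone layer by layer. A Turing machine decides whether the next layer may start at once, or only after all the sites of the current layer have been visited one at a time.

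Fix $p\in\{1,\dots,N-1\}$, a Turing machine and a subset $\mathcal A_0\subset\mathcal A$. The machine starts on the cell $0$ of a blank tape, never halts and never visits negative cells. Thus $w_{i,j}=\square$ unless $0\le i\le j$. We call $j$ \emph{fast} if $w_{0,j}\in\mathcal A_0$, and \emph{slow} otherwise.

\begin{lemma}\label{layers}
There are a connected system with $d=N$, a finite set $A_0$, and integers $0=n_0<n_1<\cdots$ with the following properties. The atoms of $A_\infty$ lie at sites $(z,j)\in\Z^{N-1}\times\Z$ with $j\ge0$ and $\sum_k|z_k|\le j+2$. The integer $n_j$ is the first $n$ for which $A_n$ meets the layer $\Z^{N-1}\times\{j\}$, and
\begin{equation}\label{nj}
n_j\asymp j+\sum_{i<j,\ i\ \mathrm{slow}}i^p\qquad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal X$ consist of $\mathcal A$, of a master atom, and of elements $\at O,\at R,\at D,\at C^1,\dots,\at C^{p+1}$ and $\at L^1,\dots,\at L^p$. We set $\at L^{p+1}=\at C^{p+1}$. In the following rules, an atom without subscript is at the site $(z,j)$, the index $k$ runs from $1$ to $p$, and $\at a,\at b,\at c$ run over $\mathcal A$:
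\begin{gather}
\at O\Rightarrow\at R;\qquad\{\at R,\at R_{z,j-1}\}\Rightarrow\at R_{z+\ee_k,j};\qquad\{\at R,\at D_{z-\ee_k,j-1}\}\Rightarrow\at D;\label{r1}\\[4pt]
\begin{gathered}
\at O\Rightarrow\square_{z-\ee_1,j};\qquad\at D\Rightarrow\square_{z+\ee_1,j},\ \square_{z+2\ee_1,j};\\
\{\at R,\at a_{z-\ee_1,j-1},\at b_{z,j-1},\at c_{z+\ee_1,j-1}\}\Rightarrow\Gamma(\at a,\at b,\at c);
\end{gathered}\label{r2}\\[4pt]
\begin{gathered}
\at O\Rightarrow\at C^1;\qquad\at C^k\Rightarrow\at C^{k+1};\qquad\{\at C^k,\at L^{k+1},\at R_{z+\ee_k,j}\}\Rightarrow\at C^k_{z+\ee_k,j};\\
\{\at C^k,\at D\}\Rightarrow\at L^k;\qquad\{\at C^k,\at L^k_{z+\ee_k,j}\}\Rightarrow\at L^k;
\end{gathered}\label{r3}\\[4pt]
\{\at O,\at L^1\}\Rightarrow\at O_{z,j+1};\qquad\{\at O,\at R,\at a\}\Rightarrow\at O_{z,j+1}\ \text{ if }\at a\in\mathcal A_0.\label{r4}
\end{gather}
Let $A_0=\{\at O_{0,0},\at D_{0,0},\at s_{0,0}\}$. We say that an atom is present at round $n$ if it belongs to $A_n$. No master atom is ever present, and atoms $\at O$ can only occur at the sites $(0,j)$, $j\ge0$. Let $n_j$ be the first round at which $\at O_{0,j}$ is present; the estimates below show by induction that it is finite. Each rule in \eqref{r1}--\eqref{r3} has a premise in the layer of its conclusion, so no atom of the layer $j$ is present before round $n_j$. By \eqref{r4}, $n_{j+1}\ge n_j+2$.

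\emph{The layers.} Write $|z|=\sum_k|z_k|$, and let $\Delta_j$ be the set of points $z=z_1\ee_1+\dots+z_p\ee_p$ with nonnegative integer coordinates and $|z|\le j$. By induction, \eqref{r1} produces $\at R_{z,j}$ exactly for $z\in\Delta_j$, by round $n_j+|z|+1$. It produces $\at D_{z,j}$ exactly for $z\in\Delta_j$ with $|z|=j$, by round $n_j+j+2$.

\emph{The machine.} By induction again, for $-1\le i\le j+2$, the rules \eqref{r2} produce at $(i\ee_1,j)$ the symbol $w_{i,j}$ and no other, by round $n_j+i+2$. On any other line parallel to $\ee_1$, they produce at most two blanks per layer, which cannot trigger any rule. Hence $n_{j+1}\le n_j+3$ if $j$ is fast. If $j$ is slow, $\at O_{0,j+1}$ appears exactly one round after $\at L^1_{0,j}$.

\emph{The sweep.} The rules \eqref{r3} form $p$ nested loops, in which $\at C^k$ calls the $k$-th loop and $\at L^k$ is its return signal. The atom $\at C^k_{z,j}$, for $k\le p$, can only occur for $z\in\Delta_j$ with $z_{k+1}=\dots=z_p=0$. It has a single possible derivation: from $\at C^{k-1}_{z,j}$ (or $\at O_{0,j}$ if $k=1$) when $z_k=0$, and from $\at C^k_{z-\ee_k,j}$ otherwise. The atom $\at L^k_{z,j}$ also has a single possible derivation, according to whether $|z|=j$ or not.

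Let $d_k(z)$ be the number of rounds between the appearances of $\at C^k_{z,j}$ and $\at L^k_{z,j}$, with $d_{p+1}=0$. Then
$$d_k(z)\ge1\ \text{ if }|z|=j,\qquad d_k(z)\ge d_{k+1}(z)+d_k(z+\ee_k)+3\ \text{ if }|z|<j .$$
These would be equalities if all the atoms $\at R$ and $\at D$ of the layer were present from round $n_j$ on. Waiting for them delays the whole sweep by at most $j+2$ rounds. A downward induction on $k$ shows that the solution of the equalities is comparable to $(j-|z|+1)^{p+1-k}$. Therefore $d_1(0)\asymp(j+1)^p$. So $n_{j+1}-n_j\asymp(j+1)^p$ for slow $j$, and \eqref{nj} follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~$\ref{thm4}$]
Apply Proposition~\ref{realize} and Theorem~\ref{reduction} to this system. The domain $\Omega_{\lambda,\eps}$ is periodic. Let $S_0$ be the finite set of edges at the vertices $v_x$, $x\in A_0$. Let $u_0$ be supported in their middles and equal to $1$ within axial distance $r$ of their centers. By Proposition~\ref{realize}(a)--(b), Theorem~\ref{reduction}(i)--(ii) and Remark~\ref{robust}, there is $C>0$ such that, for all small $|\eta|$ and all large $j$,
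\begin{equation}\label{radius}
\mathcal R_\eta(t)\le Cj\ \text{ if }t\le\frac{n_j}{C},\qquad\mathcal R_\eta(t)\ge\frac{j}{C}\ \text{ if }t\ge Cn_j .
\end{equation}
It remains to choose the machine.

(i) By \eqref{radius}, it suffices to achieve $n_j\asymp j^{1/\gamma}$. For $\gamma=1$, take $\mathcal A_0=\mathcal A$, so that all steps are fast. Otherwise, write $1/\gamma=p+1/q$ with $p\in\{1,\dots,N-1\}$ and a rational $q\ge1$. If $q=1$, take $\mathcal A_0=\emptyset$.

If $q>1$, use a machine working in stages. In the stage $k$, it computes the integer $\lfloor k^{q-1}\rfloor$ in binary, which takes a number of steps polynomial in $\log k$. It then counts down from this integer to zero, which takes a number of steps comparable to $k^{q-1}$, since a binary counter has bounded average cost per decrement. Finally it increments $k$ and visits the cell $0$ once in a special state. Let $\mathcal A_0$ consist of the symbols not carrying that state. The $k$-th slow step is then comparable to $k^q$, and \eqref{nj} gives $n_j\asymp j^{p+1/q}$.

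(ii) Take $p=N-1$. Use a machine which switches a flag stored in the cell $0$ at steps $j_1<j_2<\cdots$, with $j_{k+1}\ge j_k^N$ for large $k$. It suffices, for instance, that between two switches it replaces a stored word of length $l$ by one of length $2^l$, in a number of steps polynomial in $2^l$. Choose $\mathcal A_0$ according to the flag, so that the steps in $[j_{2k},j_{2k+1})$ are slow and those in $[j_{2k+1},j_{2k+2})$ are fast.

By \eqref{nj}, one has $n_j\asymp j^N$ along $j=j_{2k+1}$, and $n_j\asymp j$ along $j=j_{2k+2}$. The first inequality in \eqref{radius}, at $t=n_j/C$ along the first sequence, shows that $\liminf\mathcal R_\eta(t)/t^{1/N}<+\infty$. The second one, at $t=Cn_j$ along the second sequence, shows that $\limsup\mathcal R_\eta(t)/t>0$.
\end{proof}

\end{document}
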